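# Distinct Shortest Walks for RPQs by Exchanging Two Minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Francis and Marsault showed that the shortest walks between two vertices of a graph database $\mathcal D$ that match a nondeterministic automaton $\mathcal A$ can be listed without repetition, with preprocessing $O(|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda\times|\mathcal A|)$. Here $\lambda$ is the length of these walks.

We give a short proof of this theorem. The algorithm uses an ordinary breadth-first search, the ordinary subset simulation of $\mathcal A$, and one read-only table of suffix minima. Its correctness comes down to exchanging two minima. The same table gives a memoryless enumeration, and the argument extends to $\varepsilon$-transitions, regular expressions and walks of bounded length.

## 1 Introduction

A regular path query (RPQ) selects the walks of a graph database that spell a word of a given regular language. There may be infinitely many of them, so query languages such as GQL let the user ask for the shortest ones only. This gives the following problem.

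> **Distinct Shortest Walks**
>
> **Inputs:** A database $\mathcal D$, in which edges may be parallel and may have several labels, a source $s$ and a target $t$.
>
> **Query:** A nondeterministic automaton $\mathcal A$.
>
> **Output:** Each shortest matching walk from $s$ to $t$, exactly once.

The output can be exponentially large, so one bounds separately a *preprocessing* phase and the *delay* from one answer to the next. Listing the shortest paths of the product $\mathcal D\times\mathcal A$ does not solve the problem, because one walk may have exponentially many accepting runs.

Martens and Trautner [7] obtained polynomial delay by treating edges as letters and applying the lexicographic enumeration of Mäkinen [6] and of Ackerman and Shallit [1]. That method, as analysed in [5], tries the candidate letters one after the other, so its delay grows with the database. David, Francis and Marsault removed this cost.

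**Theorem 1** ([4, Theorem 2]). *There is an algorithm for Distinct Shortest Walks with preprocessing time $O(|\mathcal D|\times|\mathcal A|)$ and delay $O(\lambda\times|\mathcal A|)$, where $\lambda$ is the common length of the answers.*

Their proof is the only one we know of. It records predecessor lists during a breadth-first search, turns them into sorted queues, and merges these queues while exploring a tree of partial answers. (A similar merge is used for document spanners in [2].) It takes five lemmas: an invariant for the annotated search, a description of the queues, a recurrence for the states that lie on shortest accepting runs, a proof that nested calls never share a queue, and an analysis of the recursion.

**Contributions.** We give a simpler, self-contained proof of Theorem 1 in the same model.

The difficulty is to find the next edge that extends a prefix $w$ towards an answer without scanning the edges that leave $w$. We express this as a minimisation. Give the $j$-th edge the key (length still needed after taking it, $j$). No edge can lead to a matching walk shorter than $\lambda$, so the useful edges have the smallest keys. The next useful edge is therefore a minimum over the remaining edges. Each key is itself a minimum over the states reached on $w$, and

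$$\min_{\text{remaining edges}}\ \min_{\text{reached states}}\ =\ \min_{\text{reached states}}\ \min_{\text{remaining edges}} .$$

The inner minimum on the right depends only on a vertex, a state and an index, so it can be tabulated. The outer one has at most as many terms as $\mathcal A$ has states.

As a result, the search need only return distances, and requires no new invariant. There are no predecessor lists and no queues. We do not have to identify the states that lie on shortest runs, since the others lose in the minimum. Calls cannot interfere with each other, since the table never changes.

The surrounding ingredients are known. As in [4], we search the product and then traverse a tree of partial answers. The nearest relative of our table is the array of pointers to nonempty predecessor lists that [4] adds for its memoryless variant. Backtracking without dead ends is classical [10], and a stack of reachable state sets appears in [1, 5]. Evaluating a set of states by the least distance of its members is the idea behind the $n$-best-strings algorithm of Mohri and Riley [8].

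**Outline.** Section 2 fixes notation. Section 3 presents the algorithm and three lemmas, which are proved in the appendix. Section 4 bounds the running time and completes the proof of Theorem 1. Section 5 treats extensions, and Section 6 states an open question.

## 2 Preliminaries

We use the unit-cost RAM. Pairs are compared lexicographically. An empty minimum is $\infty$ for numbers and $(\infty,\infty)$ for pairs.

### 2.1 Graph databases

A *database* is a tuple $\mathcal D=(\Sigma,V,E,\mathrm{src},\mathrm{tgt},\mathrm{lbl})$. Each edge $e\in E$ goes from $\mathrm{src}(e)\in V$ to $\mathrm{tgt}(e)\in V$ and has a set of labels $\mathrm{lbl}(e)\subseteq\Sigma$. Its size is $|\mathcal D|=|V|+|E|+\sum_e|\mathrm{lbl}(e)|$. The edges leaving a vertex $v$ are stored in an array $e_{v,1},\dots,e_{v,\deg(v)}$, in any order.

A *walk* $w$ consists of a start vertex and a sequence of $\mathrm{len}(w)\ge0$ consecutive edges. It ends at $\mathrm{tgt}(w)$. It *spells* every word obtained by choosing one label on each of its edges. We write $\langle s\rangle$ for the walk of length $0$ at $s$, and denote concatenation by juxtaposition.

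### 2.2 Automata and queries

A query is a nondeterministic automaton $\mathcal A=(\Sigma,Q,\Delta,I,F)$ with $\Delta\subseteq Q\times\Sigma\times Q$. Its size is $|\mathcal A|=|\Sigma|+|Q|+|\Delta|$. As in [4], states are consecutive integers, and the repetition-free list $\Delta(q,a)$ of $a$-successors of $q$ is accessible in constant time. A walk *matches* if it spells a word accepted by $\mathcal A$.

For an edge $e$, a state $q$ and a set $R\subseteq Q$, let

$$\delta(q,e)=\bigcup_{a\in\mathrm{lbl}(e)}\Delta(q,a),\qquad \delta(R,e)=\bigcup_{q\in R}\delta(q,e).$$

For a walk $w$ from $s$, let $R(w)$ be the set of states reachable from $I$ on a word spelled by $w$. Thus $R(\langle s\rangle)=I$ and $R(we)=\delta(R(w),e)$.

The *product* is the graph on $V\times Q$ with an arc from $(\mathrm{src}(e),q)$ to $(\mathrm{tgt}(e),p)$ for all $e\in E$, $q\in Q$ and $p\in\delta(q,e)$.

### 2.3 Distinct shortest walks

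For a walk $w$ from $s$, let

$$\mathrm{rest}(w)=\min\{\mathrm{len}(x) : wx\text{ is a matching walk from }s\text{ to }t\}.$$

Let $\lambda=\mathrm{rest}(\langle s\rangle)$. The *answers* are the matching walks of length $\lambda$ from $s$ to $t$. A walk is *live* if it is a prefix of an answer.

The sum $\mathrm{len}(w)+\mathrm{rest}(w)$ is the least length of a matching walk from $s$ to $t$ that begins with $w$. So, when $\lambda$ is finite,

$$\mathrm{len}(w)+\mathrm{rest}(w)\ge\lambda,\quad\text{with equality if and only if }w\text{ is live.}\tag{1}$$

## 3 The algorithm

The whole algorithm is given below. The quantities $d$ and $c$ are defined in Section 3.1.

```
Main
 1  build the product and compute d
 2  Tabulate
 3  λ ← min { d(s,q) : q ∈ I }
 4  if λ < ∞ then Enumerate(⟨s⟩, I)

Tabulate
 5  for each v ∈ V and q ∈ Q
 6      M[v,q,deg(v)] ← (∞,∞)
 7      for j from deg(v) down to 1
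 8          M[v,q,j−1] ← min( M[v,q,j], (c(q,e_{v,j}), j) )

Enumerate(w, R)
 9  if len(w) = λ then output w and return
10  v ← tgt(w);  j ← 0
11  loop
12      (m,j) ← min { M[v,q,j] : q ∈ R }
13      if len(w) + 1 + m > λ then return
14      Enumerate(w e_{v,j}, δ(R,e_{v,j}))
```

### 3.1 Distances

Let $d(v,q)\in\mathbb N\cup\{\infty\}$ be the distance in the product from $(v,q)$ to $\{t\}\times F$. One breadth-first search along reversed arcs computes all these distances. The length still needed after taking the edge $e$ in state $q$ is

$$c(q,e)=\min_{p\in\delta(q,e)}d(\mathrm{tgt}(e),p).$$

To complete a walk as quickly as possible, one continues from the best state that it reaches.

**Lemma 2.** *For every walk $w$ from $s$ and every edge $e$ leaving $\mathrm{tgt}(w)$,*

$$\mathrm{rest}(w)=\min_{q\in R(w)}d(\mathrm{tgt}(w),q)\qquad\text{and}\qquad \mathrm{rest}(we)=\min_{q\in R(w)}c(q,e).$$

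In particular, line 3 computes $\lambda$. If $\lambda=\infty$, there is no answer and the algorithm stops. From now on $\lambda$ is finite.

### 3.2 Tabulate

This function computes suffix minima. For $0\le i\le\deg(v)$, it sets

$$M[v,q,i]=\min_{i<j\le\deg(v)}\big(c(q,e_{v,j}),\,j\big).$$

By the exchange of minima described in the introduction, one lookup per state finds the next useful edge.

**Lemma 3.** *Let $w$ be a live walk ending at $v$, let $0\le i\le\deg(v)$, and let $(m,j)=\min_{q\in R(w)}M[v,q,i]$. If $\mathrm{len}(w)+1+m\le\lambda$, then $j$ is the least index greater than $i$ such that $we_{v,j}$ is live. Otherwise there is no such index.*

### 3.3 Enumerate

By Lemma 3, the loop visits the live one-edge extensions of $w$ in order. The recursion branches on edges of the database and never on runs, so it cannot meet a walk twice.

**Lemma 4.** *If $w$ is live, then* Enumerate$(w,R(w))$ *makes recursive calls on live walks only. It outputs exactly the answers that begin with $w$, each of them once.*

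**Example 5.** Let $\mathcal A$ have initial state $0$, final state $3$, and transitions $(0,a,1)$, $(1,a,1)$, $(1,a,3)$, $(0,b,2)$, $(2,b,3)$. Let $\mathcal D$ have an edge $f:s\to u$ labelled $\{a,b\}$, and three edges leaving $u$: an edge $e_1$ to $t$ labelled $\{a,b\}$, a loop $e_2$ labelled $\{a\}$, and an edge $e_3$ to $t$ labelled $\{b\}$. Then $\lambda=2$ and $R(f)=\{1,2\}$. The relevant rows of the table are:

| | $i=0$ | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|---|
| $M[u,1,i]$ | $(0,1)$ | $(1,2)$ | $(\infty,3)$ | $(\infty,\infty)$ |
| $M[u,2,i]$ | $(0,1)$ | $(0,3)$ | $(0,3)$ | $(\infty,\infty)$ |

Column $0$ has minimum $(0,1)$, so $fe_1$ is output, once for its two accepting runs. Column $1$ has minimum $(0,3)$, so the loop $e_2$ is skipped and $fe_3$ is output. Column $3$ ends the call on $f$.

## 4 Complexity analysis

### 4.1 Time complexity

**Preprocessing.** We store $\delta(q,e)$ as the concatenation of the lists $\Delta(q,a)$ for $a\in\mathrm{lbl}(e)$. Repetitions do no harm. For a fixed edge $e$, each transition contributes at most one entry, so

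$$\text{the lists }\delta(q,e),\ q\in Q,\text{ have total length at most }|\Delta|.\tag{2}$$

They are built in time $O\big(|Q|(1+|\mathrm{lbl}(e)|)+|\Delta|\big)$, which sums over all edges to $O(|\mathcal D|\times|\mathcal A|)$. The product has $|V||Q|$ nodes and at most $|E||\Delta|$ arcs, so reversing and searching it fits the same bound. So does Tabulate, which fills $(|V|+|E|)|Q|$ cells and reads each list once.

**Enumeration.** We keep $w$ as a stack of edges and each set $R$ as a Boolean array. Line 12 costs $O(|Q|)$. By (2), computing $\delta(R,e_{v,j})$ on line 14 costs $O(|Q|+|\Delta|)$. Apart from writing outputs, a call or a return therefore occurs every $O(|\mathcal A|)$ steps.

By Lemma 4, every call produces an answer before it returns. Between consecutive outputs there are thus at most $\lambda$ returns followed by at most $\lambda$ calls. Writing an answer costs $O(\lambda)$, so the delay is $O(\lambda\times|\mathcal A|)$. The same bound covers the initial descent and the final returns. (If $\lambda=0$, the only answer is $\langle s\rangle$ and it is output at once.)

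**Total.** Lemma 4 with $w=\langle s\rangle$ shows that Main outputs exactly the answers, each of them once. With the two bounds above, this proves Theorem 1. ∎

**Remark 6.** One may insist that the first answer be produced within the preprocessing time. The breadth-first search provides a shortest path from $\{s\}\times I$ to $\{t\}\times F$, which has fewer than $|V||Q|$ arcs. Output its underlying walk first, and skip that walk when Enumerate reaches it. The delay changes by a constant factor.

### 4.2 Memory usage

The preprocessed data occupy $O(|\mathcal D|\times|\mathcal A|)$ words, and the recursion adds $O(\lambda|Q|)$.

The second term can be absorbed into the first. Store $R$ as a list, and drop from it every state $q$ with $d(v,q)>\lambda-\mathrm{len}(w)$. Each $p\in\delta(q,e)$ then has $d(\mathrm{tgt}(e),p)>\lambda-\mathrm{len}(we)$. So $q$ supplies neither a pair that gets past line 13 nor a state kept by the next call, and the outputs are unchanged. A pair $(v,q)$ is now held only at depth $\lambda-d(v,q)$, so the stack has size $O(|V||Q|)$.

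We also recover the *memoryless* version of the theorem stated in [4], with no further data structure.

**Theorem 7.** *The bounds of Theorem 1 can be met by an algorithm that computes each answer from the previous answer and read-only preprocessed data alone.*

*Proof.* Store with each edge its index in the array of its source. When an answer is output, there is one suspended call for each proper prefix $w$ of it. This call holds only $w$, its endpoint, the set $R(w)$, and the index $j$ of the edge that follows $w$ in the answer. One pass over the answer rebuilds all of this in time $O(\lambda\times|\mathcal A|)$. We then resume the execution until the next output. ∎

## 5 Extensions

### 5.1 Spontaneous transitions

Theorem 1 still holds if $\mathcal A$ has $\varepsilon$-transitions. For each transition $(q,\varepsilon,p)$ and each vertex $v$, add to the product an arc of length $0$ from $(v,q)$ to $(v,p)$. There are at most $|V||\Delta|$ new arcs, and 0–1 breadth-first search computes $d$ in linear time. Close the sets passed on lines 4 and 14 under $\varepsilon$-transitions, at cost $O(|\mathcal A|)$ each, so that they still equal $R(w)$.

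The first equality of Lemma 2 holds for the same reason as before. The second follows from it, because closing a set under arcs of length $0$ does not change its least distance to $\{t\}\times F$. The rest of the proof is unchanged.

### 5.2 Regular expressions

Thompson's construction [11] turns an expression $r$, in time $O(|r|)$, into an equivalent automaton with $\varepsilon$-transitions that has $O(|r|)$ states and transitions. At most two transitions leave each state, so $\Delta(q,a)$ is available in constant time. Our bounds depend on the automaton only through $|Q|+|\Delta|$, so we recover another result of [4].

**Corollary 8.** *For a query given by a regular expression $r$, the answers can be enumerated with preprocessing time $O(|\mathcal D|\times|r|)$ and delay $O(\lambda\times|r|)$.*

### 5.3 Walks of bounded length

The values $c(q,e)$ are available for all edges, including those on no shortest walk. They therefore serve for longer walks too. We use the following result [3]: after linear preprocessing of an array over a totally ordered set, the minimum of any interval can be found in constant time.

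**Theorem 9.** *After preprocessing in time $O(|\mathcal D|\times|\mathcal A|)$, given any $k\ge1$, the matching walks from $s$ to $t$ of length at most $k$ can be enumerated without repetition with delay $O(k\times|\mathcal A|)$.*

*Proof.* Now call $w$ live if $\mathrm{len}(w)+\mathrm{rest}(w)\le k$. For each $v$ and $q$, preprocess the array of pairs $(c(q,e_{v,j}),j)$ for interval minima. The exchange of minima, equation (3) in the appendix, holds over any interval of indices. So in time $O(|Q|)$ we can find an index $j$ in a given interval such that $we_{v,j}$ is live, or learn that there is none.

We list all such indices by splitting intervals, as in [9]. Each call keeps a stack of intervals that contain one, starting with $[1,\deg(v)]$ if it qualifies. It pops an interval, finds such a $j$ in it, pushes the parts to the left and right of $j$ that qualify, and recurses on $we_{v,j}$. It returns when the stack is empty.

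If $\langle s\rangle$ is live, this traverses the tree of live walks with $O(|\mathcal A|)$ steps per call or return. Otherwise there is nothing to output. On entering $w$, we output it if $\mathrm{rest}(w)=0$, which Lemma 2 lets us test. The tree has depth at most $k$ and all its leaves are output, so the delay is $O(k\times|\mathcal A|)$. ∎

## 6 Perspectives

Choosing the next edge costs only $O(|Q|)$. The number of transitions enters the delay solely through the subset simulation on line 14. We do not know whether delay $O(\lambda\times|Q|)$ is possible with the same preprocessing time.

## Appendix: Proofs

### A.1 Proof of Lemma 2

Let $x$ be a walk from $\mathrm{tgt}(w)$ to $t$. Then $wx$ matches if and only if some word spelled by $x$ leads from a state of $R(w)$ to a state of $F$. This says that $x$ underlies a path of the product from $\{\mathrm{tgt}(w)\}\times R(w)$ to $\{t\}\times F$. Every path between these sets has such an underlying walk, of the same length. Taking least lengths gives the first equality.

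The second equality is the first one applied to $we$, since $R(we)=\bigcup_{q\in R(w)}\delta(q,e)$. ∎

### A.2 Proof of Lemma 3

Since $w$ is live, $R(w)$ is nonempty. Let $h$ range over $i<h\le\deg(v)$. Exchanging the minima and applying Lemma 2 gives

$$(m,j)=\min_{q\in R(w)}\ \min_h\ \big(c(q,e_{v,h}),h\big)=\min_h\ \Big(\min_{q\in R(w)}c(q,e_{v,h}),\ h\Big)=\min_h\ \big(\mathrm{rest}(we_{v,h}),h\big).\tag{3}$$

By (1), we have $\mathrm{rest}(we_{v,h})\ge\lambda-\mathrm{len}(w)-1$, with equality exactly when $we_{v,h}$ is live. If some $we_{v,h}$ is live, then $m=\lambda-\mathrm{len}(w)-1$ and $j$ is the least such $h$. If none is, then $m>\lambda-\mathrm{len}(w)-1$. ∎

### A.3 Proof of Lemma 4

We use induction on $\lambda-\mathrm{len}(w)$. A live walk of length $\lambda$ is an answer, and line 9 outputs it. If $w$ is shorter, Lemma 3 shows that the loop makes exactly one call for each live extension $we$, and no other call. The second argument of this call is $\delta(R(w),e)=R(we)$. Each answer that begins with $w$ begins with exactly one of these extensions, so the induction hypothesis gives the claim. ∎
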